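\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sR}{{}^*\mathbb{R}}
\newcommand{\sZ}{{}^*\mathbb{Z}}
\newcommand{\sC}{{}^*\mathbb{C}}
\newcommand{\psa}{\mathrm{PS}(\alpha)}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\ipzero}{\mathrm{IP}_0}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\title[Finite sums in P-S sequences]{Almost no Piatetski-Shapiro sequence is an $\mathrm{IP}_0$ set}
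\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergelson asked whether the set $\psa$ of integers of the form $\lfloor n^\al\rfloor$ contains arbitrarily large finite sums sets for almost all, or all, $1<\al<2$. We show that the opposite is true: for Lebesgue-a.e.\ $\al>1$, the finite sums sets in $\psa$ have boundedly many generators. We also show that for a.e.\ $\al>2$ the Hilbert cubes in $\psa$ have bounded dimension. This is the analogue for a typical exponent of Solymosi's conjecture on the squares, and the threshold $2$ is sharp. Both results come from a theorem in Diophantine approximation on the numbers $(x_0+\sum_{i\in S}x_i)^\ga$ which, for a.e.\ $\ga$, holds uniformly in the real shifts $x_i$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\|x\|$ for the distance from a real number $x$ to the nearest integer. Given $x_1,\ldots,x_k$ and $S\subseteq\{1,\ldots,k\}$, write $x_S=\sum_{i\in S}x_i$. This paper is about the system of $2^k$ inequalities
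\begin{equation}\label{eqn:system}
\big\|(x_0+x_S)^\ga\big\|\le x_0^{-\eta},\qquad S\subseteq\{1,\ldots,k\},
\end{equation}
in real unknowns $x_0,\ldots,x_k$. We show that when $k$ is large and $\ga$ is typical, the system has no large solution in which the unknowns are of roughly the same size.

\begin{theorem}\label{thm:main}
For every $\eta>0$ there are $k\in\N$ and a set $E_\eta$ of Hausdorff dimension less than $1$ with the following property. For each $\ga\in(0,1)\setminus E_\eta$ there is $\eps>0$ such that, for all sufficiently large real $x_0$, the system \eqref{eqn:system} has no real solution with
\[x_1,\ldots,x_k\ge x_0^{1-\eps},\qquad x_1+\cdots+x_k\le x_0.\]
\end{theorem}

The difficulty is that the shifts are chosen after the exponent. If the ratios $x_i/x_0$ are fixed in advance, then \eqref{eqn:system} asks for very good rational approximations to a point on a curve parametrized by $\ga$, and the theorem of Kleinbock and Margulis \cite{KM} applies. In Theorem \ref{thm:main}, one exceptional set must serve for a $k$-dimensional family of such curves.

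Our motivation is a question about the \emph{Piatetski-Shapiro sequences} $\psa=\{\lfloor n^\al\rfloor : n\in\N\}$, $\al>1$. The \emph{finite sums set} generated by $x_1,\ldots,x_k\in\N$, not necessarily distinct, is $\FS(x_1,\ldots,x_k)=\{x_S:S\ne\emptyset\}$. A subset of $\N$ is $\ipzero$ if it contains such a set for every $k$. The sets $\psa$ are sets of multiple recurrence \cite{FW}, and Glasscock's study of linear equations in them \cite{G1,G2} began as a search for finite sums that would account for this. The following problem is Question 4 in \cite{G1}, where it is attributed to Bergelson.

\begin{quote}
Is $\psa$ an $\ipzero$ set for Lebesgue-a.e.\ or all $1<\al<2$?
\end{quote}

Glasscock \cite{G1} found finite sums sets with three generators for a.e.\ $\al\in(1,2)$, and Saito \cite{S1} found them for all such $\al$. Nevertheless, the answer to both forms of the question is no.

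\begin{theorem}\label{thm:ip}
For Lebesgue-a.e.\ $\al>1$, there is $k\in\N$ such that $\psa$ contains no set of the form $\FS(x_1,\ldots,x_k)$.
\end{theorem}

The closest earlier result that we know of is due to Saito \cite{S2}: for a.e.\ $\al>3$, the equation $x+y=z$ has only finitely many solutions in $\psa$. This gives Theorem \ref{thm:ip} in the range $\al>3$. No such argument is available for $\al<2$, where $\psa$ contains infinitely many solutions to $x+y=z$ as well as arbitrarily long arithmetic progressions \cite{FW,G1}.

We obtain Theorem \ref{thm:ip} from a statement about translates of finite sums sets. A \emph{Hilbert cube} of dimension $k$ with generators $x_1,\ldots,x_k\in\N$ is a set of the form $\{x_0+x_S: S\subseteq\{1,\ldots,k\}\}$.

\begin{theorem}\label{thm:cubes}
For Lebesgue-a.e.\ $\al>1$ and every $\delta>0$, there is $k\in\N$ such that every Hilbert cube in $\psa$ of dimension at least $k$ has a generator not exceeding $X^{1/\al+\delta}$, where $X$ is the largest element of the cube.
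\end{theorem}

\begin{corollary}\label{cor:cubes}
For Lebesgue-a.e.\ $\al>2$, the Hilbert cubes in $\psa$ have bounded dimension. For every $1<\al<2$, they do not.
\end{corollary}

The value $\al=2$ is a well-known open problem. Brown, Erd\H os and Freedman \cite{BEF} asked whether Hilbert cubes in the squares have bounded dimension, and Solymosi \cite{So} conjectured that they do. This would follow from the Bombieri--Lang conjecture \cite{CG}; unconditionally, the dimension is $O(\log\log X)$ \cite{DE}. See \cite{BEU} for a recent account.

In Theorems \ref{thm:ip} and \ref{thm:cubes} and Corollary \ref{cor:cubes}, the exceptional exponents in $[\al_0,\infty)$ form a set of Hausdorff dimension less than $1$ for each $\al_0>1$. The method does not decide any individual exponent, and it gives no explicit bound on $k$ in terms of $\al$.

The key step toward Theorem \ref{thm:main} is Lemma \ref{lem:cheap}. It says that in any solution to \eqref{eqn:system}, many of the ratios $x_i/x_0$ can be specified to a useful accuracy with far fewer digits than one would expect. To prove it, we attach to each $x_i$ a block of the integers appearing in \eqref{eqn:system}, and we study the algebraic relations that the block must satisfy once some leading digits of the parameters are known. As more digits become known, the linear span of the block is forced to shrink (Lemma \ref{lem:rank}). The transcendence degree of the block is bounded in terms of $\eta$ (Lemma \ref{lem:dim}), so it stays constant over some long range of digits. The linear relations found at the end of that range were then already present at its beginning, and they determine many of the digits in between. Once the shifts are under control, a non-divergence estimate (Lemma \ref{lem:nondiv}) shows that $\ga$ itself has an unusually short description.

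Several of the tools are borrowed. Lemma \ref{lem:det} is a form of the determinant method of Bombieri and Pila \cite{BP}, applied to approximate solutions as in Heath-Brown \cite{HB}. The count in Lemma \ref{lem:algebra} follows an idea of Corvaja and Zannier \cite{CZ} and Evertse and Ferretti \cite{EF}, and the use of many factors in Lemma \ref{lem:rank} is familiar from proofs of Roth's theorem on rational approximation. Comparing sizes with transcendence degrees in an ultrapower is in the style of Hrushovski \cite{Hr}. Lemma \ref{lem:nondiv} is a variant of the main estimate of \cite{KM}, proved by the contraction method of Eskin, Margulis and Mozes \cite{EMM}.

Section \ref{sec:lemmas} sets up notation and collects the general lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and the results on Piatetski-Shapiro sequences are deduced in Section \ref{sec:ps}.

\section{Notation and auxiliary lemmas}\label{sec:lemmas}

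We will argue with a sequence of hypothetical solutions, and it is convenient to treat that sequence as a single object. Let $\sZ\subseteq\sR\subseteq\sC$ be the ultrapowers with respect to a non-principal ultrafilter on $\N$. Let $L\in\sZ$ be the class of the sequence $(1,2,3,\ldots)$, and put $N=2^L$. We use \L o\'s's theorem without comment. Constants, degrees of polynomials, and lengths of tuples are always \emph{standard}, that is, ordinary numbers.

We write $x\ll y$ or $x=O(y)$ if $|x|\le Cy$ for some standard $C$. We write $x\lesssim y$ or $x=\tO(y)$ if $|x|\le N^\eps y$ for every standard $\eps>0$. For vectors and matrices, $|\cdot|$ is the Euclidean norm. For rational $\tau>0$, the \emph{truncation} of $x$ is
\[ [x]_\tau=N^{-\tau}\lfloor N^\tau x\rfloor,\]
and tuples are truncated entry by entry. For a tuple $x$ and a field $F\subseteq\sC$, we write $\td(x/F)$ for the transcendence degree of $F(x)$ over $F$, and $\rk(x/F)$ for the dimension of the $F$-linear span of the entries of $x$.

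A function $\R^r\to\R$ is \emph{definable} if it is first-order definable without parameters in the structure $(\R,+,\cdot,\Z)$. There are countably many such functions. They include everything that can be described using arithmetic, $\exp$, $\log$, quantifiers over $\R$ and $\Z$, and the listing of a finite set in lexicographic order. For a tuple $B$ from $\sR$, put
\[\langle B\rangle=\{f(L,B): f\text{ definable}\}.\]
This is a subfield of $\sR$ containing $N$; it consists of the numbers that can be worked out from $B$. A set is \emph{$B$-definable} if it is defined by a formula with parameters in $\langle B\rangle$. Note that $[x]_\tau\in\langle [x]_{\tau'}\rangle$ when $\tau\le\tau'$, since $[x]_\tau-[[x]_{\tau'}]_\tau$ is $0$ or $N^{-\tau}$.

For rational $c>0$, a tuple \emph{costs at most $c$} if its entries lie in $\langle e\rangle$ for some $e\in\sZ$ with $0\le e\ll N^c$. Costs are subadditive, because two such integers $e<\lceil CN^c\rceil$ and $e'$ can be recovered from $e+\lceil CN^c\rceil e'$. For the same reason, if $B$ costs at most $c$ and $x$ lies in a $B$-definable set with $O(N^{c'})$ elements, then $x$ costs at most $c+c'$. In particular, $[x]_\tau$ costs at most $\tau$ for any number $x=O(1)$.

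\begin{lemma}\label{lem:hausdorff}
For rationals $0<c<c'$, there is a set $E(c,c')\subseteq\R$ of Hausdorff dimension at most $c/c'$, independent of the ultrafilter, which contains every standard real lying within $N^{-c'}$ of a number of cost at most $c$.
\end{lemma}

\begin{proof}
Fix a definable $f$ and $C\in\N$. Consider those $\ga$ such that, for infinitely many $l\in\N$, we have $|\ga-f(l,e)|\le 2^{-c'l}$ for some integer $0\le e\le C2^{cl}$. The evident covers show that this set has dimension at most $c/c'$. Take the union over the countably many pairs $(f,C)$.
\end{proof}

The next lemma is immediate from Wongkew's bound $O(\delta^{r-m})$ for the volume of the $\delta$-neighborhood of such a variety inside a fixed ball.

\begin{lemma}[\cite{W}]\label{lem:cover}
Let $V\subseteq\R^r$ be a real algebraic set of dimension at most $m$, defined by polynomials of degree at most $\Delta$. Let $0<\delta<1$ and $C\ge1$. A $\delta$-separated subset of $[0,1]^r$ lying within $C\delta$ of $V$ has at most $C'\delta^{-m}$ elements, where $C'$ depends only on $r$, $\Delta$ and $C$.
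\end{lemma}

\begin{lemma}\label{lem:det}
Let $\Omega\subseteq\sZ^H$ be a $B$-definable set containing a point whose coordinates are linearly independent over $\langle B\rangle$. Let $a,a'>0$, and let $V\subseteq\sR^H$ be a linear subspace. If every point of $\Omega$ is $\tO(N^a)$ and lies within $\tO(N^{-a'})$ of $V$, then
\[\dim V\ge \frac{a'}{a+a'}\,H.\]
\end{lemma}

\begin{proof}
If some non-zero integer vector were orthogonal to $\Omega$, then the first such vector in a fixed enumeration would have entries in $\langle B\rangle$, contrary to the hypothesis. So $\Omega$ contains $H$ points whose determinant is a non-zero integer. Write each as a vector in $V$ plus an error, and expand the determinant. Terms with more than $\dim V$ columns from $V$ vanish, whence $1\lesssim N^{a\dim V-a'(H-\dim V)}$.
\end{proof}

\begin{lemma}\label{lem:algebra}
For each $0<\sigma<1$ there is $C_\sigma\ge1$ with the following property. Let $\cR=\bigoplus_{D\geq 0}\cR_D$ be a graded algebra over an infinite field $\cR_0$, generated by finitely many elements of degree one, and of Krull dimension $m+1$. Let $\fq$ be an ideal generated by elements of $\cR_g$, $g\ge1$. Suppose that $\cR/\fq$ has Krull dimension at most $v\in\N$ and that $m\ge C_\sigma v$. Then for all sufficiently large $D$,
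\[\dim\big(\cR/\fq^{\lceil\sigma D/g\rceil}\big)_D\le\sigma^{m/2}\dim\cR_D.\]
\end{lemma}

\begin{proof}
By prime avoidance, there is a homogeneous system of parameters $f_1,\ldots,f_{m+1}\in\cR_g$ whose first $m+1-v$ members lie in $\fq$. Then $\cR$ is a finite module over the polynomial ring $\cR_0[f_1,\ldots,f_{m+1}]$, and it has a graded free submodule with torsion quotient. The quotient has dimension $O(D^{m-1})$ in degree $D$, while $\dim\cR_D$ is asymptotic to a positive multiple of $D^m$.

In degree $D$, the free submodule has a basis consisting of finitely many fixed generators multiplied by all monomials of degree $D/g+O(1)$ in the $f_i$. Such a basis element lies in $\fq^{\lceil\sigma D/g\rceil}$ unless its monomial has degree less than $\sigma D/g$ in the first $m+1-v$ variables. The proportion of these exceptions tends to the probability that $v$ given barycentric coordinates of a random point of the $m$-simplex have sum greater than $1-\sigma$. That probability is
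\[\sum_{j<v}\binom mj(1-\sigma)^j\sigma^{m-j}\le (em/v)^v\sigma^{m-v},\]
which is less than $\sigma^{m/2}$ when $m/v$ is large.
\end{proof}

The last lemma of this section concerns ordinary real numbers. What matters for us is that the exponent of $\eps$ does not depend on $n$.

\begin{lemma}\label{lem:nondiv}
Let $n,q\in\N$ and $\delta>0$. There are an integer $M\ge2$ and $C>0$ with the following property. Let $g(a)$ be an $n\times n$ matrix of real polynomials of degree at most $q$, invertible for $a\in[0,1]$, and let $\rho>0$ satisfy
\[\max_{0\le a\le1}|g(a)u|\ge\rho^r\qquad\text{for all } 1\le r\le n \text{ and all non-zero } u\in\textstyle\bigwedge^r\Z^n.\]
Let $j\in\N$ and $\eps>0$, and divide $[0,1]$ into $M^j$ equal intervals. At most $CM^{(1+\delta)j}\eps^{1/(2q)}$ of these intervals $I$ satisfy $\sup_{a\in I}|g(a)x|\le\eps\rho$ for some non-zero $x\in\Z^n$.
\end{lemma}

\begin{proof}
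Choose $M$ with $M^\delta\ge5n+1$. The \emph{children} of an interval are its $M$ equal parts. For a rational subspace $W\subseteq\R^n$, let $u_W$ be the exterior product of a basis of $W\cap\Z^n$, and put
\[\phi_I(W)=\log\sup_{a\in I}|g(a)u_W|,\qquad \phi_I(0)=0.\]
If $\dim W=r\geq 1$, then $|g(a)u_W|^2$ is a polynomial of degree at most $2qr$. By the Remez inequality, for $x\ge0$ the set of $a\in I$ with $\log|g(a)u_W|\le\phi_I(W)-rx$ has relative measure at most $4e^{-x/q}$. This has two consequences.

First, the proportion of children $I'$ of $I$ with $\phi_I(W)-\phi_{I'}(W)\ge rx$ is at most $4e^{-x/q}$. In particular, $\phi_I(W)-\phi_{I'}(W)\le\Delta:=nq\log(4M)$ always.

Second, there is $C_0=C_0(n,q)>0$ such that
\[\phi_I(W\cap W')+\phi_I(W+W')\le\phi_I(W)+\phi_I(W')+C_0.\]
Indeed, at each single $a$ the covolumes satisfy $|gu_{W\cap W'}||gu_{W+W'}|\le|gu_W||gu_{W'}|$ (see \cite[Lemma 5.6]{EMM}), and we may choose $a$ so that both factors on the left are within a constant of their suprema.

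Put $\kappa=\Delta+C_0$, and define
\[\psi_I(W)=\phi_I(W)-\kappa(\dim W)^2,\qquad m_I=\inf_{W\ne0}\frac{\psi_I(W)}{\dim W}.\]
Then $m_{[0,1]}\ge\log\rho-\kappa n$. Call $W\neq 0$ \emph{critical} for $I$ if $\psi_I(W)\le m_I\dim W+\Delta$. If neither of $W,W'$ contains the other, then
\[m_I(\dim W+\dim W')\le\psi_I(W\cap W')+\psi_I(W+W')\le\psi_I(W)+\psi_I(W')+C_0-2\kappa,\]
so they are not both critical. Hence there are at most $n$ critical subspaces. Every other $W$ satisfies $\psi_{I'}(W)\ge m_I\dim W$ for each child $I'$. Therefore
\[e^{(m_I-m_{I'})/(2q)}\le1+\sum_{W\text{ critical}}\exp\Big(\frac{\phi_I(W)-\phi_{I'}(W)}{2q\dim W}\Big).\]
By the first consequence, each summand has average at most $5$ over the children. Iterating, the sum of $e^{-m_I/(2q)}$ over the $M^j$ intervals is at most $M^{(1+\delta)j}(\rho e^{-\kappa n})^{-1/(2q)}$. Each interval that we wish to count has $m_I\le\log(\eps\rho)$, and the lemma follows.
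\end{proof}

\section{Proof of main theorem}\label{sec:main}

Decreasing $\eta$ strengthens Theorem \ref{thm:main}, so we assume that $\eta\le1$ is rational. Let $k$ be a large integer, to be chosen in terms of $\eta$ alone. We will prove the theorem with $3^k$ in place of $k$.

Suppose that $\ga\in(0,1)$ does not have the stated property. Then there is a sequence of solutions with $x_0\to\infty$ and $\eps\to0$. In each solution, list $x_1,\ldots,x_{3^k}$ in increasing order, add them up in consecutive groups of sizes $1,3,\ldots,3^{k-1}$, and divide by $x_0$. Call the resulting numbers $\xi_k,\ldots,\xi_1$. Write $x_0^\ga=\beta2^l$ with $1\le\beta<2$. Passing to a subsequence, we may index the solutions by $l$, and we choose an ultrafilter containing the set of these indices. We obtain $\beta,\xi_1,\ldots,\xi_k\in\sR$ and $z_S\in\sZ$ such that
\begin{gather}
\xi_1+\cdots+\xi_k\le1,\qquad \xi_{i+1}\le\xi_i/3,\qquad \xi_k\gtrsim1,\label{eqn:lacunary}\\
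\big|z_S-N\beta(1+\xi_S)^\ga\big|\le N^{-\eta}\qquad\text{for all }S\subseteq\{1,\ldots,k\}.\label{eqn:approx}
\end{gather}
By \eqref{eqn:lacunary}, $|\xi_S-\xi_{S'}|\gtrsim1$ whenever $S\ne S'$. Our aim is to place $\ga$ in one of the sets of Lemma \ref{lem:hausdorff}, with $c$ and $c'$ depending only on $\eta$.

\subsection{Blocks}

Let $d<k$ be an integer that is large in terms of $\eta$, and put
\[n=2^d,\qquad b=d+2,\qquad K=b^3.\]
We regard $s=(\beta,\ga,\xi_1,\ldots,\xi_d)$ as a tuple of $b$ common parameters, and we put $w=[s]_2$, so that $N^2w\in\sZ^b$. Define
\[v(s,\xi)=\big(\beta(1+\xi_T+\xi)^\ga\big)_{T\subseteq\{1,\ldots,d\}}.\]
The \emph{block} of an index $i>d$ is the vector $\bz_i=(z_{T\cup\{i\}})_{T\subseteq\{1,\ldots,d\}}\in\sZ^n$. Each of its coordinates is within $N^{-\eta}$ of the corresponding coordinate of $Nv(s,\xi_i)$.

Let $P\subseteq\{d+1,\ldots,k\}$, and let $\tau\in[2/n,1)$ be rational. Write $\bz_P=(\bz_i)_{i\in P}$, and put
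\[B(P,\tau)=\big([s]_\tau,([\xi_i]_\tau)_{i\in P}\big),\qquad F(P,\tau)=\langle B(P,\tau)\rangle.\]
These fields increase with $P$ and with $\tau$. Let $\Omega(P,\tau)$ be the set of all candidates for $(w,\bz_P)$ given $B(P,\tau)$. Precisely, it consists of the tuples $(w',\bz'_P)$ with $\bz_i'\in\sZ^n$ for which there are $s'$ and $\xi_i'$ such that
\[[s']_\tau=[s]_\tau,\qquad[\xi_i']_\tau=[\xi_i]_\tau,\qquad w'=[s']_2,\]
and each coordinate of $\bz_i'-Nv(s',\xi_i')$ is at most $N^{-\eta}$ in absolute value. This set is $B(P,\tau)$-definable and contains $(w,\bz_P)$.

For a point of $\Omega(P,\tau)$, put $y_i'=\xi_i'-[\xi_i]_\tau\in[0,N^{-\tau})$. By Taylor's theorem, for any integer $J\ge2/\tau$,
\begin{equation}\label{eqn:taylor}
\frac{\bz_i'}N=\sum_{j<J}(y_i')^j\,c_{i,j}(w')+O(N^{-1-\eta}),\qquad c_{i,j}(\cdot)=\frac1{j!}\,\partial_\xi^jv(\cdot,[\xi_i]_\tau).
\end{equation}
Let $C_i$ be the $n\times n$ matrix function with columns $c_{i,0},\ldots,c_{i,n-1}$. The entries of $C_i(s)$ are $\beta\binom\ga j(1+\xi_T+[\xi_i]_\tau)^{\ga-j}$, so Vandermonde's formula gives $|\det C_i(s)|\gtrsim1$. The same bound holds at all points within $O(N^{-\tau})$ of $s$. At these points every derivative of $C_i$ is $O(1)$, and hence every derivative of $C_i^{-1}$ is $\tO(1)$.

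Let $G_i$ be the Taylor polynomial of $C_i^{-1}$ at $[s]_\tau$ of degree less than $n$. Its coefficients lie in $F(\{i\},\tau)$ and are $\tO(1)$. Within $O(N^{-\tau})$ of $s$ we have $G_i=C_i^{-1}+\tO(N^{-2})$, so there $G_i$ is invertible and $G_i^{-1}$ and all of its derivatives are $\tO(1)$. By \eqref{eqn:taylor} with $J=n$, every point of $\Omega(P,\tau)$ satisfies
\begin{equation}\label{eqn:straight}
Z_i':=G_i(w')\,\frac{\bz_i'}N=\big(1,y_i',\ldots,(y_i')^{n-1}\big)+\tO(N^{-1-\eta}).
\end{equation}
We drop the primes when speaking of the point $(w,\bz_P)$ itself.

\subsection{Linear and algebraic relations}

\begin{lemma}\label{lem:rank}
There is $R_0\in\N$, depending only on $\eta$, such that if $|P|=K$, then some $i\in P$ satisfies
\[\rk\big(\bz_i\big/F(P,\tau)(\bz_{P\setminus\{i\}})\big)\le R_0/\tau.\]
\end{lemma}

\begin{proof}
Choose $R_0$ with $4(3/R_0)^{\eta/4}<\eta/3$, and put $R=\lceil R_0/\tau\rceil$ and $J=\lceil2/\tau\rceil$. Thus $J/R\le3/R_0$. If the lemma fails, we can select from each block $R$ coordinates that are linearly independent over the field generated by $F(P,\tau)$ and the other blocks. In this proof, we discard the remaining coordinates of $\bz_i$, $\bz_i'$ and $c_{i,j}$. The $R^K$ coordinates of $\bigotimes_{i\in P}\bz_i$ are then linearly independent over $F(P,\tau)$.

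For a point of $\Omega(P,\tau)$, write \eqref{eqn:taylor} as $\bz_i'/N=p_i+e_i$, where $e_i$ is the error term. Then
\[\bigotimes_{i\in P}\bz_i'=N^K\sum_{Q\subseteq P}\ \bigotimes_{i\in Q}p_i\otimes\bigotimes_{i\in P\setminus Q}e_i.\]
Since $(1+\eta)(1-\eta/4)\ge1+\eta/2$, the terms with $|Q|<\eta K/4$ are $O(N^{-\eta K/2})$.

Each other term is a combination, with coefficients $O(N^K)$, of the $J^{|Q|}R^{K-|Q|}$ tensors whose $i$th factor is some $c_{i,j}(w')$, $j<J$, for $i\in Q$, and a standard basis vector for $i\notin Q$. As a function of $w'$, each of these tensors agrees up to $O(N^{-2K})$ with its Taylor polynomial at $[s]_\tau$ of degree less than $nK$. That polynomial has at most $(nK)^b\le2^K$ coefficients.

Let $V$ be the span of all these coefficients. It does not depend on the point, and $\bigotimes_i\bz_i'$ lies within $O(N^{-\eta K/2})$ of $V$. But
\[\dim V\le2^K\cdot2^K\cdot(J/R)^{\eta K/4}R^K<\tfrac\eta3R^K,\]
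which contradicts Lemma \ref{lem:det} with $a=K$ and $a'=\eta K/2$.
\end{proof}

The point of the next lemma is that $\mu$ does not depend on $d$ or $\tau$.

\begin{lemma}\label{lem:dim}
There is $\mu\in\N$, depending only on $\eta$, such that if $|P|\ge K$, then
\[\td\big(w,\bz_P\big/F(P,\tau)\big)\le\mu|P|.\]
In particular, some $i\in P$ satisfies $\td\big(\bz_i/F(P,\tau)(\bz_{P\setminus\{i\}})\big)\le\mu$.
\end{lemma}

\begin{proof}
The second statement follows from the first by additivity of transcendence degree. Choose $p\in\N$ and $\sigma,\theta\in(0,1)$, in terms of $\eta$, so that
\[\frac{\sigma p(1+\eta)}{p+1}\ge1+\frac\eta2,\qquad\theta\le\frac\eta8,\qquad(1+\theta)\sqrt\sigma<1.\]
As $d$ is large, $n>2p$. Write $F=F(P,\tau)$ and $Z=(Z_i)_{i\in P}$. Since $F(w,Z)=F(w,\bz_P)$, we must bound $m=\td(w,Z/F)$. Put $v_0=1+b+2p|P|$. We may assume that $m\ge C_\sigma v_0$, for otherwise we are done.

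Let $H(D)$ be the dimension of the $F$-span of the monomials of degree at most $D$ in $(w,Z)$. For large $D$, this is a polynomial in $D$ of degree $m$. Let $\Omega$ be the set of points of $\Omega(P,\tau)$ at which $(w',Z')$ satisfies every polynomial relation over $F$ that $(w,Z)$ satisfies. The ideal of relations is finitely generated, so $\Omega$ is $B(P,\tau)$-definable.

\emph{Step 1: most polynomials are small on $\Omega$.} For a vector of variables $X=(X_0,\ldots,X_{n-1})$, consider the minors of order $p+1$ of the Hankel matrix
\[(X_{r+j})_{0\le r\le p,\ 0\le j<n-p}.\]
Their common zero set has dimension at most $2p$. Indeed, a point of it satisfies a linear recurrence with coefficient vector in $\mathbb P^p$, and each recurrence has a $p$-dimensional space of solutions. On the other hand, by \eqref{eqn:straight} the Hankel matrix of $Z_i'$ is within $\tO(N^{-1-\eta})$ of a bounded matrix of rank one. So each minor is $\tO(N^{-p(1+\eta)})$ at $Z_i'$.

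The ring $\cO=\{x\in F:x\lesssim1\}$ is a valuation ring. Let $\mathfrak m$ be its maximal ideal; the residue field has characteristic zero. Let $A_D$ be the $\cO$-module generated by the monomials of degree at most $D$ in $(w,Z)$. It is finitely generated and torsion-free, hence free of rank $H(D)$. Thus
\[\cR=\bigoplus_{D\ge0}A_D/\mathfrak mA_D\]
is a graded algebra over $\cO/\mathfrak m$ with Hilbert function $H$, and so of Krull dimension $m+1$. It is generated by the images in degree one of $1$ and of the entries of $w$ and $Z$. The Hankel minors of the $Z_i$, placed in degree $p+1$, generate an ideal $\fq$ for which $\cR/\fq$ has Krull dimension at most $v_0$.

Apply Lemma \ref{lem:algebra} and Nakayama's lemma. For large $D$, they show that $A_D$ is generated by a set $\mathcal M_D$ of at most $\sigma^{m/2}H(D)$ monomials, together with monomial multiples of products of $\lceil\sigma D/(p+1)\rceil$ minors. Identities at $(w,Z)$ persist on $\Omega$. So for every polynomial $Q$ over $\cO$ of degree at most $D$, there are $c_\phi\in\cO$ such that
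\begin{equation}\label{eqn:small}
Q(w',Z')=\sum_{\phi\in\mathcal M_D}c_\phi\,\phi(w',Z')+\tO\big(N^{-(1+\eta/2)D}\big)\qquad\text{on }\Omega.
\end{equation}

\emph{Step 2: return to the integers.} Consider the monomials of degree at most $D$ in $\bz_P$ and at most $\theta D$ in $N^2w$. Choose among them a basis $f_1,\ldots,f_h$ for their $F$-span. These monomials take integer values of size $O(N^{(1+2\theta)D})$ on $\Omega$.

Put $Y=(3nb/\theta)^b$. For large $D$, there is a set $\mathcal W$ of at most $Y$ monomials in $w$ such that every monomial in $w$ of degree at most $nD$ is a member of $\mathcal W$ times a monomial of degree at most $\theta D$. To see this, divide each exponent by $\lfloor\theta D/b\rfloor$ with remainder. A monomial of degree at most $D$ in $(w,Z)$ is a polynomial over $F$ of degree at most $D$ in $\bz_P$ and at most $nD$ in $w$. Hence
\begin{equation}\label{eqn:Hh}
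H(D)\le Yh.
\end{equation}

In the other direction, substitute $\bz_i'=NG_i(w')^{-1}Z_i'$ in $N^{-(1+2\theta)D}f_r$. The result is a polynomial of degree at most $D$ in $Z'$, whose coefficients are functions of $w'$ with all derivatives $\tO(1)$. Replace these functions by their Taylor polynomials at $[s]_\tau$ of degree less than $nD$. These have coefficients in $\cO$, and the error is $\tO(N^{-2D})$. What we obtain is a sum of members of $\mathcal W$ times polynomials over $\cO$ of degree at most $D'=\lfloor(1+\theta)D\rfloor$.

By \eqref{eqn:small} and $\theta\le\eta/8$, each $f_r$ therefore agrees on $\Omega$, up to $\tO(N^{-\eta D/4})$, with a fixed linear combination of the products of a member of $\mathcal W$ and a member of $\mathcal M_{D'}$. So the vector $(f_1,\ldots,f_h)$ stays within $\tO(N^{-\eta D/4})$ of a fixed subspace of dimension at most $Y\sigma^{m/2}H(D')$. Lemma \ref{lem:det}, with $a=2D$ and $a'=\eta D/4$, and \eqref{eqn:Hh} give
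\[Y\sigma^{m/2}H(D')\ge\frac\eta9h\ge\frac{\eta}{9Y}H(D).\]
Letting $D\to\infty$, we find that $((1+\theta)\sqrt\sigma)^m\ge\eta/(9Y^2)$. Since $n<2^b$, it follows that $m$ is at most $b^2$ times a constant depending only on $\eta$. This suffices because $|P|\ge b^3$.
\end{proof}

\subsection{Describing the shifts cheaply}

The obvious bound for the cost of $C/t$ of the numbers $[\xi_i]_t$ is $C$. The following lemma replaces it by an arbitrarily small number.

\begin{lemma}\label{lem:cheap}
Let $C\ge1$, and let $c>0$ be rational. There is a finite set $\mathcal T$ of rationals in $(0,1)$, depending only on $\eta$, $C$ and $c$, with the following property. Let $k_1\in\N$, and suppose that $k$ is large enough in terms of $\eta$, $C$, $c$ and $k_1$. Then there are $t\in\mathcal T$ and a set $I$ of at least $k_1$ indices such that for every $I'\subseteq I$ with $|I'|\le C/t$, the tuple $([\xi_i]_t)_{i\in I'}$ costs at most $c$.
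\end{lemma}

\begin{proof}
Fix an integer $\Lambda\ge R_0$ with $CR_0/\Lambda\le c/2$, and put $\tau_j=2\Lambda^j/n$ for $0\le j\le\mu+1$. Since $n$ is exponential in $d$ while $b$ and $K$ are polynomial, we can choose $d$ so large that $\tau_{\mu+1}<1$ and
\begin{equation}\label{eqn:choiced}
\big(b+(2\mu+1)(\mu+2)K\big)\tau_{\mu+1}\le c/2.
\end{equation}
Let $\mathcal T=\{\tau_{j+1}/R_0:0\le j\le\mu\}$.

\emph{Step 1: a common set of auxiliary blocks.} Suppose that every $K$-element subset $P$ of a set $I$ has a distinguished element. By double counting, there is a $(K-1)$-element set $U_0\subseteq I$ such that at least $(|I|-K+1)/K$ indices $i\in I\setminus U_0$ are distinguished in $U_0\cup\{i\}$.

Start with $I=\{d+1,\ldots,k\}$ and use this observation $\mu+2$ times, each time replacing $I$ by the set of indices found. The distinguished element is given first by Lemma \ref{lem:dim} with $\tau=\tau_0$, and then by Lemma \ref{lem:rank} with $\tau=\tau_1,\ldots,\tau_{\mu+1}$. Let $U$ be the union of the sets $U_0$, so that $K\le|U|\le(\mu+2)K$. Put
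\[F_{i,j}=F(U\cup\{i\},\tau_j)(w,\bz_U).\]
Enlarging a field cannot increase a rank or a transcendence degree. So every $i$ in the final set $I$ satisfies
\[\td(\bz_i/F_{i,0})\le\mu,\qquad\rk(\bz_i/F_{i,j})\le R_0/\tau_j\quad(1\le j\le\mu+1).\]
The fields $F_{i,j}$ increase with $j$. Hence for each $i\in I$ there is $0\le j\le\mu$ with
\begin{equation}\label{eqn:stable}
\td(\bz_i/F_{i,j})=\td(\bz_i/F_{i,j+1}).
\end{equation}
Shrink $I$ by a factor of at most $\mu+1$ so that $j$ is the same for all $i\in I$. If $k$ is large enough, then still $|I|\ge k_1$. Put $t=\tau_{j+1}/R_0$ and $R=\lfloor1/t\rfloor$. Since $t\ge\tau_0$, we have $1\le R<n$.

\emph{Step 2: algebraic approximations to the shifts.} Fix $i\in I$, and let $\overline F$ be the algebraic closure of $F_{i,j}$ in $\sC$. By \eqref{eqn:stable}, the fields $\overline F(\bz_i)$ and $\overline FF_{i,j+1}$ are algebraically independent over $\overline F$. As $\overline F$ is algebraically closed, they are linearly disjoint over it \cite[Chapter VIII, \S4]{La}. Thus
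\[\rk(\bz_i/\overline F)\le\rk(\bz_i/F_{i,j+1})\le R.\]

Form $Z_i$ as in \eqref{eqn:straight} with $\tau=\tau_j$. Its coordinates lie in the $\overline F$-span of those of $\bz_i$, so the first $R+1$ of them are linearly dependent over $\overline F$. Divide a dependence relation by its largest coefficient. By \eqref{eqn:straight}, we get a polynomial $Q$ over $\overline F$, of degree at most $R$ and with largest coefficient $1$, such that $Q(y_i)\lesssim N^{-1-\eta}$.

The Mahler measure of $Q$ is at least $2^{-R}$, so
\[|Q(y_i)|\ge2^{-R}\prod_\zeta\frac{|y_i-\zeta|}{\max(1,|\zeta|)},\]
where $\zeta$ runs over the roots of $Q$. The factors with $|\zeta|\ge2$ are at least $1/2$. Therefore some root lies within $\tO(N^{-(1+\eta)/R})$ of $y_i$. Since $(1+\eta)/R>t$ and $y_i=\xi_i-[\xi_i]_{\tau_j}$, we have found a number $\hat\xi_i$, algebraic over $F_{i,j}$, with $|\xi_i-\hat\xi_i|\le N^{-t}$.

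\emph{Step 3: the cost.} Let $I'\subseteq I$ with $|I'|\le C/t$, and put $B=B(U\cup I',\tau_j)$. The numbers $\hat\xi_i$, $i\in I'$, are all algebraic over $\langle B\rangle(w,\bz_U)$. By Lemma \ref{lem:dim} applied to $U$,
\[\td\big((\hat\xi_i)_{i\in I'}/\langle B\rangle\big)\le\td\big(w,\bz_U/F(U,\tau_j)\big)\le\mu|U|.\]
So $(\hat\xi_i)_{i\in I'}$ lies on a complex affine variety of real dimension at most $2\mu|U|$, defined by polynomials over $\langle B\rangle$. The tuple $([\xi_i]_t)_{i\in I'}$ is a point of the grid of mesh $N^{-t}$ in the unit cube, and it is within $O(N^{-t})$ of this variety. The set of such grid points is $B$-definable, and by Lemma \ref{lem:cover} it has $O(N^{2\mu|U|t})$ elements. Hence our tuple costs at most
\[(b+|U|+|I'|)\tau_j+2\mu|U|t.\]
Here $|I'|\tau_j\le CR_0/\Lambda\le c/2$, and the other terms total at most $c/2$ by \eqref{eqn:choiced}.
\end{proof}

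\subsection{Varying the exponent}

We next show that a small change in $\ga$ cannot be imitated by small changes in the shifts. Let $q,J\in\N$ and $\ell=q(2J+1)$. Identify subsets of $\{1,\ldots,\ell\}$ with points of $\{0,1\}^\ell$. Let $\cP$ be the space of polynomial functions of degree at most $J$ on $\{0,1\}^\ell$, with its basis of squarefree monomials. For $x\in\R^\ell$ with all $1+x_S>0$, let $\Phi(x)$ be the matrix of the linear map
\[\cP^q\to\R^{2^\ell},\qquad(\pi_0,\ldots,\pi_{q-1})\mapsto\Big(\sum_{l<q}\pi_l(S)\,\frac{(\log(1+x_S))^l}{l!}\Big)_S.\]

\begin{lemma}\label{lem:minor}
There are $k_1\in\N$ and a minor $f$ of $\Phi$ of order $q\dim\cP$, depending only on $q$ and $J$, such that every set of $k_1$ indices contains distinct $i_1,\ldots,i_\ell$ with $|f(\xi_{i_1},\ldots,\xi_{i_\ell})|\gtrsim1$.
\end{lemma}

\begin{proof}
The cube $\{0,1\}^\ell$ contains disjoint Hamming balls $\mathcal B_0,\ldots,\mathcal B_{q-1}$ of radius $J$, with $\mathcal B_0$ centered at $\emptyset$. A member of $\cP$ that vanishes on such a ball is zero. Suppose that, in the definition of $\Phi$, we replace $\log(1+x_S)$ by $r$ when $S\in\mathcal B_r$, and by $0$ for all other $S$. An element of the kernel then satisfies $\sum_l\pi_lr^l/l!=0$ identically for $r=0,\ldots,q-1$, and so is zero.

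It follows that some minor $f$ of order $q\dim\cP$ is a non-zero polynomial in the functions $\log(1+x_S)$, $S\ne\emptyset$. These functions are algebraically independent, because analytic continuation around the distinct hyperplanes $1+x_S=0$ adds arbitrary integer multiples of $2\pi\sqrt{-1}$ to them independently. So $f$ is a non-zero analytic function near the origin. Choose a multi-index $(m_1,\ldots,m_\ell)$ for which the corresponding derivative of $f$ is bounded away from zero on a small cube about the origin.

Since $\xi_i\le3^{1-i}$, all but boundedly many $\xi_i$ are small enough to be coordinates of points in that cube. If $k_1$ is large, we can therefore choose disjoint sets of such $\xi_i$ of sizes $m_1+1,\ldots,m_\ell+1$. The mixed divided difference of $f$ on their product is a constant multiple of an average of the chosen derivative, so it is $\gg1$ in absolute value. It is also a combination of values of $f$ on the product, with coefficients $\tO(1)$. One of these values is thus $\gtrsim1$ in absolute value.
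\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[q_0=\lceil8/\eta\rceil,\qquad\nu=\frac\eta{8q_0},\qquad q=\lceil2/\nu\rceil,\qquad c=\frac\eta{32q}.\]
Let $\mathcal T$ be given by Lemma \ref{lem:cheap} with $C=7q$ and this $c$. Take $k_1$ large enough for Lemma \ref{lem:minor} with $J=\lceil2/t\rceil$ for every $t\in\mathcal T$, and then take $k$ large enough for Lemma \ref{lem:cheap}. All of these choices depend only on $\eta$. We will show that
\[\ga\in E_\eta:=E(2+\nu-c,\,2+\nu).\]

Let $t$ and $I$ be given by Lemma \ref{lem:cheap}, and put $J=\lceil2/t\rceil$. Then $\ell=q(2J+1)\le7q/t$. Choose $\ell$ indices in $I$ by Lemma \ref{lem:minor}, renumber them as $1,\ldots,\ell$, and forget the others. Put
\[x=([\xi_1]_t,\ldots,[\xi_\ell]_t),\qquad \bz=(z_S)_{S\subseteq\{1,\ldots,\ell\}},\qquad B=(x,[\ga]_\nu).\]
Then $|f(x)|\gtrsim1$, the integer vector $\bz$ is non-zero, and $B$ costs at most $c+\nu$. Write $\ga=[\ga]_\nu+\lambda a_0$, where $\lambda=N^{-\nu}$ and $0\le a_0<1$.

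By Taylor's theorem, $\beta(1+\xi_S)^\ga=(1+x_S)^{\ga-J}\pi(S)+O(N^{-2})$, where
\[\pi(S)=\beta\sum_{j<J}\binom\ga j(1+x_S)^{J-j}(\xi_S-x_S)^j.\]
This is a polynomial of degree at most $J$ on $\{0,1\}^\ell$ with coefficients $O(1)$. Expanding $(1+x_S)^{\lambda a_0}$ in powers of $\lambda a_0$ and using \eqref{eqn:approx}, we get
\[\bz=N\,\Gamma\,\Phi(x)\big(\pi,\lambda a_0\pi,\ldots,(\lambda a_0)^{q-1}\pi\big)+O(N^{-\eta}),\]
where $\Gamma$ is the diagonal matrix with entries $(1+x_S)^{[\ga]_\nu-J}$.

Complete $\Gamma\Phi(x)$ to a square matrix $A$ by appending the standard basis vectors indexed by the rows not used in $f$. The entries of $A$ lie in $\langle B\rangle$, and both $A$ and $A^{-1}$ are $\tO(1)$. Write vectors in the domain of $A$ as $p=(p_0,\ldots,p_{q-1},p_*)$, where each $p_l$ has $\dim\cP$ coordinates. Define
\[h(a)p=\Big(N^{-1}p_0,\ \big(N^\eta(p_l-(\lambda a)^lp_0)\big)_{1\le l<q},\ N^\eta p_*\Big),\qquad g(a)=h(a)A^{-1}.\]
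The matrix $g(a)$ is invertible, and its entries are polynomials in $a$ over $\langle B\rangle$ of degree less than $q$. The formula for $\bz$ gives
\begin{equation}\label{eqn:short}
g(a)\bz\lesssim1\qquad\text{whenever }|a-a_0|\le N^{-2}.
\end{equation}

\begin{claim}\label{claim:stable}
For every $r\ge1$ and every $r$-vector $u$, we have $\max_{0\le a\le1}|h(a)u|\gg N^{5\eta r/8}|u|$.
\end{claim}

\begin{proof}
For $1\le j\le q_0$, put $a_j=j/q_0$, and let $V_j$ be the space of vectors
\[\big(y_j,\lambda a_jy_j,\ldots,(\lambda a_j)^{q-1}y_j,0\big).\]
Every $p$ is uniquely the sum of one such vector for each $j$ and a vector $y_*$ whose first $q_0$ components vanish. Write $p=\Theta y$, where $y=(y_1,\ldots,y_{q_0},y_*)$. Then $\Theta\ll1$, and inverting a fixed Vandermonde matrix gives $\Theta^{-1}\ll\lambda^{-q_0}=N^{\eta/8}$.

Let $D_j$ multiply the component $y_j$ by $N^{-1}$ and all other components by $N^\eta$. From the definition of $h$,
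\[|h(a_j)p|\gg N^{-1}|p|+N^\eta\dist(p,V_j)\gg N^{-\eta/8}|D_j\Theta^{-1}p|.\]
Taking exterior powers, $|h(a_j)u|\gg N^{-\eta r/8}|D_j\Theta^{-1}u|$.

The largest coordinate of $\Theta^{-1}u$ is $\gg|u|$. It is indexed by a set of $r$ coordinates of $y$, and for some $j$ at most $r/q_0$ of these belong to $y_j$. For this $j$,
\[|D_j\Theta^{-1}u|\gg N^{\eta r-(1+\eta)r/q_0}|u|\ge N^{3\eta r/4}|u|.\]
The claim follows.
\end{proof}

Since $A\lesssim1$, Claim \ref{claim:stable} shows that $g$ satisfies the hypothesis of Lemma \ref{lem:nondiv} with $\rho=N^{\eta/2}$. Apply that lemma in the ultrapower with $\delta=c$, with $\eps=N^{-\eta/4}$, and with the least $j\in\sZ$ for which $M^j\ge N^2$. The intervals counted by the lemma form a $B$-definable family, and their number is
\[\ll N^{2(1+c)-\eta/(8q)}=N^{2-2c}.\]
By \eqref{eqn:short}, the interval containing $a_0$ is one of them. If $a'$ is its left endpoint, then $[\ga]_\nu+\lambda a'$ is within $N^{-2-\nu}$ of $\ga$, and it costs at most $(c+\nu)+(2-2c)=2+\nu-c$. By Lemma \ref{lem:hausdorff}, $\ga$ lies in $E_\eta$, a set of Hausdorff dimension less than $1$.
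\end{proof}

\section{Finite sums and Hilbert cubes in P-S sequences}\label{sec:ps}

Fix $\al_0>1$ and put $\eta=1-1/\al_0$. Throughout this section, $\al\ge\al_0$ is such that $\ga=1/\al$ does not lie in $E_\eta$. The excluded $\al\geq\al_0$ form a set of Hausdorff dimension less than $1$, and $\al_0$ is arbitrary, so it suffices to treat these $\al$.

We use two consequences of the mean value theorem. If $y=\lfloor m^\al\rfloor$, then $y^\ga\le m<(y+1)^\ga$, so
\begin{equation}\label{eqn:member}
\|y^\ga\|\le y^{\ga-1}\qquad\text{for all }y\in\psa.
\end{equation}
Also, with an implied constant depending only on $\al$,
\begin{equation}\label{eqn:gap}
y-y'\gg y^{1-\ga}\qquad\text{for all }y>y'\text{ in }\psa.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cubes}]
Let $k$ and $\eps$ be given by Theorem \ref{thm:main}, and put $r=\lceil1/\eps\rceil$. Suppose that $\psa$ contains cubes of arbitrarily large dimension $\ell$ whose generators $x_1\le\cdots\le x_\ell$ all exceed $X^{\ga+\delta}$. Take $\ell\ge2(k+r)$ and put $y=x_0+x_{k+r+1}+\cdots+x_\ell$. Then $x_1+\cdots+x_{k+r}\le y\le X$, and $y\to\infty$ with $\ell$. By \eqref{eqn:member},
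\[\|(y+x_S)^\ga\|\le y^{\ga-1}\le y^{-\eta}\qquad\text{for all }S\subseteq\{1,\ldots,k+r\}.\]
Theorem \ref{thm:main}, applied to $y$ and $x_{r+1},\ldots,x_{r+k}$, shows that $x_{r+1}<y^{1-\eps}$ when $\ell$ is large. Thus
\begin{equation}\label{eqn:range}
y^{\ga+\delta}<x_i<y^{1-\eps}\qquad\text{for }1\le i\le r.
\end{equation}

For $0\le j\le r$, consider the iterated difference
\[\Delta_j=\Big|\sum_{S\subseteq\{1,\ldots,j\}}(-1)^{|S|}(y+x_S)^\ga\Big|.\]
We have $\|\Delta_j\|\le2^jy^{\ga-1}$. By the mean value theorem, $\Delta_j$ lies between two positive constant multiples of $y^{\ga-j}x_1\cdots x_j$. Now $\Delta_0\ge1$, while $\Delta_r\ll y^{\ga-1}$ by \eqref{eqn:range}. So for large $y$ there is a least $j\geq 1$ with $\Delta_j<1/2$. For this $j$,
\[y^{\ga-1}\gg\|\Delta_j\|=\Delta_j\gg\frac{x_j}y\,\Delta_{j-1}\gg y^{\ga-1+\delta},\]
which is impossible for large $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ip}]
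Let $k$ be given by Theorem \ref{thm:cubes} with $\delta=(1-\ga)/2$. Suppose that $\psa$ contains sets $\FS(x_1,\ldots,x_\ell)$, $x_1\le\cdots\le x_\ell$, with $\ell$ arbitrarily large. The sum $X=x_1+\cdots+x_\ell$ and the number $X-x_1$ both lie in $\psa$. So \eqref{eqn:gap} gives $x_1\gg X^{1-\ga}$. In particular, $x_1\to\infty$ with $\ell$, and $\log x_\ell/\log x_1$ stays bounded.

The ratios $\log x_{j+k}/\log x_j$, for $j=1,k+1,2k+1,\ldots$, thus have bounded product. Hence for some $j$ we have $x_j\ge x_{j+k}^{1-o(1)}$ as $\ell\to\infty$. The Hilbert cube with least element $x_{j+k}$ and generators $x_j,\ldots,x_{j+k-1}$ lies in $\psa$, and its largest element is at most $(k+1)x_{j+k}$. Theorem \ref{thm:cubes} now gives
\[x_{j+k}^{1-o(1)}\le x_j\le\big((k+1)x_{j+k}\big)^{(1+\ga)/2},\]
which is false for large $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cubes}]
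Let $\al>2$, and fix $0<\delta<1-2\ga$. By \eqref{eqn:gap}, every generator of a cube in $\psa$ with largest element $X$ is $\gg X^{1-\ga}$. If the dimension is large, Theorem \ref{thm:cubes} then gives $X^{1-\ga}\ll X^{\ga+\delta}$. This bounds $X$, and hence the dimension.

For $1<\al<2$, the set $\psa$ contains arbitrarily long arithmetic progressions \cite[Section 5]{FW}, and a progression with $2^k$ terms is a Hilbert cube of dimension $k$.
\end{proof}

\end{document}
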